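\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.12in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dm}{\,d\mathfrak m}
\DeclareMathOperator{\diver}{div}
\title[Finite $\delta$-index and finite total curvature]
      {A direct proof that finite $\delta$-index implies finite total
       curvature in $\mathbb R^4$ and $\mathbb R^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
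\subjclass[2020]{Primary 53A10; Secondary 53C21}
\keywords{Minimal hypersurface, delta-stability, Morse index, total
curvature, mu-bubble, Simons inequality}

\begin{document}
\begin{abstract}
Ranieri showed that, for $n=3,4$ and $\delta>((n-1)/n)^2$, a complete
two-sided minimal hypersurface in $\mathbb R^{n+1}$ has finite
$\delta$-index exactly when it has finite Morse index, and exactly when
it has finite total curvature. We give a short proof which uses no
Bernstein theorem and no compactness theorem for hypersurfaces, and
which does not assume the case $\delta=1$. Volume growth comes from one
$\mu$-bubble computation in the induced metric, valid in both
dimensions. Curvature decay comes from a form of Simons' cone
inequality that holds on the hypersurface itself.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X:M^n\to\R^{n+1}$ is a two-sided minimal immersion of a
connected manifold without boundary, complete in the induced metric,
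and $A$ is its second fundamental form. Given $\delta>0$, consider
\[
 Q_\delta(f)=\int_M|\nabla f|^2-\delta|A|^2f^2 .
\]
An open set $U\subset M$ is \emph{$\delta$-stable} if $Q_\delta\geq0$
on $\Cc(U)$. We write $\ind_\delta(M)$ for the index of $Q_\delta$ on
$\Cc(M)$; the Morse index is the case $\delta=1$.

Finite Morse index was shown to force finite total curvature by
Chodosh--Li \cite{CL} for $n=3$ and by Chodosh--Li--Minter--Stryker
\cite{CLMS} for $n=4$, in the papers that settled the stable Bernstein
problem in these dimensions. Tysk \cite{Tysk} had obtained this under a
volume growth hypothesis. Hong--Li--Wang \cite{HLW} developed the
regularity and Bernstein theory for $\delta<1$. Building on these
works, Ranieri proved the following result.

\begin{theorem}[{\cite[Theorem~1.2]{Ran}}]\label{thm:main}
For $n\in\{3,4\}$ and $\delta>((n-1)/n)^2$, each of the following
conditions implies the other two:
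\begin{enumerate}
 \item[i)] $\ind_\delta(M)<\infty$;
 \item[ii)] $\ind_1(M)<\infty$;
 \item[iii)] $\int_M|A|^n<\infty$.
\end{enumerate}
When they hold, $X$ is proper, $\Vol\{|X|<R\}\leq CR^n$ for all
$R\geq1$, the function $|X|\,|A|$ tends to zero at infinity, and
$\ind_\tau(M)$ is finite for all $\tau>0$.
\end{theorem}

Our purpose is to prove this theorem by a much shorter route. The
proof in \cite{Ran}, the only one we know of, begins with a sharp
$\delta$-stable Bernstein theorem, which rests on the varifold
regularity theory of \cite{HLW} and on \cite{CZ,FS}. A blow-up argument
turns it into a curvature estimate. Volume growth is obtained from
$\mu$-bubbles in the conformal metric $|X|^{-2}g$. A blow-down to an
immersed cone then gives finite Morse index, and the finite index
theorems of \cite{CL,CLMS} give finite total curvature.

We keep the use of $\mu$-bubbles and dispense with the Bernstein
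theorem, the curvature estimate, both limiting procedures, the
conformal change of $M$, and the theorems of \cite{CL,CLMS}. Two
computations, which we have not seen elsewhere, make this possible.
First, if $u>0$ solves $\Delta u+\delta|A|^2u=0$, then $\mu$-bubbles
with weight $u^{4/3}|X|^{-2/3}$ have spectrally positive Ricci
curvature in the \emph{induced} metric, for both values of $n$
(Proposition~\ref{prop:volume}). Second, the gain in Simons' inequality
on a cone \cite{Simons} is partly present on every minimal
hypersurface, up to an error involving $A(X^T)$
(Lemma~\ref{lem:simons}). The monotonicity formula makes this error
small at infinity, so no cone has to be constructed.

The other steps are known arguments, which we prove in the form needed.
Bounding volume by $\mu$-bubbles is the method of \cite{CLA,CLMS,HLW}.
Counting their components by harmonic one-forms
(Lemma~\ref{lem:count}) follows \cite{Ran}, and goes back to
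\cite{LW,Fu,CL}. The three-dimensional comparison in
Lemma~\ref{lem:bishop} is due to \cite{CLMS,AX}, and we give the radial
proof of Hong--Wang \cite{HW}. Lemma~\ref{lem:proper} is
Florit-Simon's argument \cite{FS}. The integral estimates for
$|A|^{(n-2)/n}$ are in the tradition of \cite{SSY,TZ}, and De Giorgi
iteration was applied to the curvature by Bellettini \cite{Bel} and,
for $\delta<1$, in \cite[Section~3]{HLW}. Beyond textbook geometry and
elliptic theory, we quote only Simons' identity and the three standard
facts that open Section~2.

All volumes and balls are taken in the abstract manifold $M$. Since
$X(M)$ is a null set and the theorem is invariant under translations,
we assume $0\notin X(M)$. We fix $o\in M$ and a unit normal $N$, and
put
\[
 r=|X|,\qquad \rho=r(o)+d_M(o,\cdot)\geq r,\qquad
 p=\nabla\log r=\frac{X^T}{r^2},\qquad \psi=\ip XN .
\]
Then $|p|\leq1/r$, and minimality gives $\diver X^T=n$. Positive
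constants $c,C$ may change from line to line.

Section~2 establishes volume growth and properness. Section~3 derives
curvature decay and completes the proof of Theorem~\ref{thm:main}.

\section{Weighted separators and volume growth}

The first fact we quote is the Michael--Simon inequality \cite{MS}.
With $2^*=2n/(n-2)$, it gives
\begin{equation}\label{eq:sobolev}
 \|f\|_{L^{2^*}}^2\leq S_n\int_M|\nabla f|^2\quad(f\in\Cc(M)),
 \qquad \Vol B_s(x)\geq c_ns^n\quad(x\in M,\ s>0).
\end{equation}
The second is that every $\delta$-stable open set carries a smooth
function $u>0$ with $\Delta u+\delta|A|^2u=0$ \cite{FCS}.

The third is the existence of Gromov's $\mu$-bubbles, in the weighted
form of \cite[Section~3]{CLB}. Let $W$ be a compact Riemannian manifold
of dimension at most seven whose boundary components are divided into
two groups $\partial_\pm W$. Let $w$ be smooth on $W$, and let $h$ be
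smooth in the interior with $h\to\pm\infty$ at $\partial_\pm W$. Then
there is a relatively open set $E$, containing $\partial_+W$ and
disjoint from $\partial_-W$, whose relative boundary is a smooth closed
hypersurface in the interior, stationary and stable for
$\int_{\partial E}e^w-\int_Ehe^w$. That is, each of its components
$\Sigma$ satisfies
\begin{equation}\label{eq:bubble}
 H+w_\nu=h,\qquad
 \int_\Sigma e^w|\nabla^\Sigma\phi|^2\geq\int_\Sigma e^w
 \bigl(|B|^2+\Ric(\nu,\nu)-\nabla^2w(\nu,\nu)+h_\nu\bigr)\phi^2
\end{equation}
for all $\phi\in C^\infty(\Sigma)$. Here $\nu$ is the outer normal,
$B=\nabla\nu$, and $H=\operatorname{tr}B$. A component of $W$ that
misses $\partial_-W$ or $\partial_+W$ is simply placed inside or
outside $E$.

From now until the end of the proof of Proposition~\ref{prop:decay} we
assume that
\begin{equation}\label{eq:standing}
 n\in\{3,4\},\qquad\delta>\Bigl(\frac{n-1}n\Bigr)^2,\qquad
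 M\setminus K\text{ is $\delta$-stable for some compact }K.
\end{equation}
One Caccioppoli inequality will serve for harmonic forms and for the
curvature.

\begin{lemma}\label{lem:cacc}
Let $a,b\geq0$ satisfy $a<(1+b)\delta$. Let $f\geq0$ be continuous on
$M$ and smooth on $\{f>0\}$, and suppose that on this set
\[
 \Delta f+a|A|^2f\geq b\,\frac{|\nabla f|^2}f+F,
\]
with $F$ continuous and bounded below. Then, for every Lipschitz $\eta$
with compact support in $M\setminus K$, we have $\eta f\in H^1$ and
\begin{equation}\label{eq:cacc}
 c\int|\nabla(\eta f)|^2+\int Ff\eta^2\leq(1+Cb)\int f^2|\nabla\eta|^2,
\end{equation}
where $c$ and $C$ depend only on $a,b,\delta$.
\end{lemma}

\begin{proof}
For $\sigma>0$ put $f_\sigma=(f-\sigma)_+$. Testing the hypothesis
with $\eta^2f_\sigma$ gives
\[
 \int|\nabla(\eta f_\sigma)|^2
 +\int\Bigl(b\frac{|\nabla f|^2}f+F\Bigr)f_\sigma\eta^2
 \leq\int f_\sigma^2|\nabla\eta|^2+a\int|A|^2ff_\sigma\eta^2 .
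\]
Letting $\sigma\downarrow0$ shows that $\eta f\in H^1$ and that the
same inequality holds for $\sigma=0$. By stability, the last term is
then at most $(a/\delta)\int|\nabla(\eta f)|^2$. Finally, use
$\eta^2|\nabla f|^2\geq(1-\varepsilon)|\nabla(\eta f)|^2
-\varepsilon^{-1}f^2|\nabla\eta|^2$ with $\varepsilon$ small.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\Omega\Subset M$ be a connected smooth domain such that
$M\setminus\Omega$ has no compact component. Then the number of
components of $\partial\Omega$ is bounded independently of $\Omega$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the space of closed and coclosed $L^2$ one-forms.
Since $\Ric=-A^2\geq-\frac{n-1}n|A|^2$, the Bochner formula with the
refined Kato inequality shows that, for $\omega\in\mathcal H$,
Lemma~\ref{lem:cacc} applies to $f=|\omega|$ with $a=\frac{n-1}n$,
$b=\frac1{n-1}$, and $F=0$. Fix a smooth $\zeta$ which vanishes near
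$K$ and equals one outside a compact domain $K_1$. Take
$\eta=\zeta(1-\rho/R)_+$, apply \eqref{eq:sobolev}, and let
$R\to\infty$. This gives
\[
 \|\omega\|_{L^{2^*}(M\setminus K_1)}\leq C\|\omega\|_{L^2(K_1)}.
\]
So $\|\cdot\|_{L^2(K_1)}$ is a norm on $\mathcal H$ which controls the
$L^2$ norm on a neighborhood of $K_1$. Its unit ball is precompact by
interior estimates, and hence $\dim\mathcal H<\infty$.

Let $\Sigma_1,\dots,\Sigma_m$ be the components of $\partial\Omega$.
Choose $\chi_i\in C^\infty(\overline\Omega)$ equal to one near
$\Sigma_i$ and to zero near the other components. Extended by zero,
$d\chi_i$ is a smooth closed form on $M$. Map $(c_i)\in\R^m$ to the
component of $\sum c_i\,d\chi_i$ that is $L^2$-orthogonal to
$d\Cc(M)$; this component lies in $\mathcal H$. If it vanishes, then
$\sum c_i\,d\chi_i=dv$ with $v\in L^{2^*}$, by \eqref{eq:sobolev}.
Each component of $M\setminus\Omega$ has infinite volume, again by
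\eqref{eq:sobolev}, and $v$ is constant on it. Thus $v=0$ outside
$\Omega$. Since $v-\sum c_i\chi_i$ is constant on $\overline\Omega$,
all the $c_i$ agree. Therefore $m\leq1+\dim\mathcal H$.
\end{proof}

\begin{lemma}\label{lem:bishop}
Let $\Sigma$ be a closed connected Riemannian manifold of dimension
$n-1\in\{2,3\}$, and let $\lambda$ be the pointwise least eigenvalue of
$\Ric_\Sigma$. If $\kappa>0$ and
\begin{equation}\label{eq:spectral}
 \int_\Sigma(6-n)|\nabla\phi|^2+\lambda\phi^2\geq\kappa\int_\Sigma\phi^2
 \qquad(\phi\in C^\infty(\Sigma)),
\end{equation}
then $\Vol(\Sigma)\leq C\kappa^{-(n-1)/2}$ with $C$ an absolute constant.
\end{lemma}

\begin{proof}
For a surface, take $\phi=1$ and use Gauss--Bonnet. In dimension three,
scale so that $\kappa=3$. Choose a smooth $\tilde\lambda$ between
$\lambda$ and $\lambda+1$, and write the first eigenfunction of
$-2\Delta+\tilde\lambda$ as $e^{\xi/2}$, normalized by
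$\min\xi=\xi(x)=0$. Then
\[
 \Delta\xi+\tfrac12|\nabla\xi|^2\leq\lambda-2 .
\]
Let $D$ be the distance from $x$ in the metric $e^{2\xi}g_\Sigma$. We
compute in $g_\Sigma$, away from $x$ and the cut locus of $D$. There
$T=e^{-\xi}\nabla D$ is a unit vector field. Denote differentiation
along $T$ by a prime, and put $m=e^{-\xi}\Delta D=\diver T+\xi'$. The
second fundamental form $\mathrm{II}$ of the level sets of $D$ has
$|\mathrm{II}|^2\geq\frac12(m-\xi')^2$, so Bochner's formula for
$\xi=\log|\nabla D|$ gives
\[
 \Delta\xi=|\mathrm{II}|^2-\xi'^2+m'+m\xi'+\Ric_\Sigma(T,T)
 \geq m'+\tfrac12m^2-\tfrac12\xi'^2+\lambda .
\]
Hence $m'+\frac12m^2+2\leq0$. Parametrize the integral curves of $T$ by
their direction $\vartheta$ at $x$ and their $g_\Sigma$-arclength $s$,
and write the volume element as $J\,ds\,d\vartheta$. Since
$J'/J=\diver T$, the function $y=(e^\xi J)^{1/2}$ has $2y'/y=m$. Thus
$y''+y\leq0$, with $y(0)=0$ and $y'(0)=1$. Sturm comparison gives
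$s\leq\pi$ and $J\leq y^2\leq\sin^2s$, so $\Vol(\Sigma)\leq2\pi^2$.
\end{proof}

\begin{proposition}\label{prop:volume}
There is a constant $C$ such that $\Vol\{\rho\leq R\}\leq CR^n$ for all
$R\geq1$.
\end{proposition}

\begin{proof}
Let $u>0$ solve $\Delta u+\delta|A|^2u=0$ on $M\setminus K$, and set
\[
 w=\tfrac43\log u-\tfrac23\log r .
\]
Since $\Delta\log r=nr^{-2}-2|p|^2$ and
$\nabla\log u=\frac34\nabla w+\frac12p$, we have
\begin{equation}\label{eq:weight}
 -\Delta w=\tfrac43\delta|A|^2+\tfrac34|\nabla w|^2+\ip{\nabla w}p
 -|p|^2+\tfrac{2n}3r^{-2}.
\end{equation}

Smoothing $\log\rho$ gives $t\in C^\infty(M)$ with
$|t-\log\rho|\leq1$ and $|\nabla t|\leq2/\rho$. Let
$\varepsilon=\varepsilon(n)\in(0,1)$ be chosen below. For almost every
large $t_0$, the set $W=\{t_0\leq t\leq t_0+2\pi/\varepsilon\}$ is a
compact smooth region in $M\setminus K$. Let
$\partial_+W=\{t=t_0\}$, and in the interior of $W$ put
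\begin{equation}\label{eq:barrier}
 h=\frac1r\cot\frac{\varepsilon(t-t_0)}2,\qquad\text{so that}\qquad
 |\nabla h+hp|\leq\varepsilon(h^2+r^{-2}).
\end{equation}
Adjoin $\{t\leq t_0\}$ to the $\mu$-bubble for these data, and call the
resulting smooth domain $E$. With $R=e^{t_0-1}$ and
$\Lambda=e^{2+2\pi/\varepsilon}$, we have
$\{\rho\leq R\}\subset E\subset\{\rho\leq\Lambda R\}$.

We claim that each component $\Sigma$ of $\partial E$ satisfies
\eqref{eq:spectral} with $\kappa=\varepsilon(\Lambda R)^{-2}$. Replace
$\phi$ by $e^{-w/2}\phi$ in \eqref{eq:bubble}, write
$\nabla^2w(\nu,\nu)=\Delta w-\Delta_\Sigma w-Hw_\nu$, and integrate by
parts. The result is
\begin{equation}\label{eq:second}
 \int_\Sigma\bigl|\nabla^\Sigma\phi+\tfrac12\phi\nabla^\Sigma w\bigr|^2
 \geq\int_\Sigma\bigl(|B|^2+\Ric(\nu,\nu)-\Delta w+Hw_\nu+h_\nu\bigr)\phi^2 .
\end{equation}
For $n=3,4$, Young's inequality bounds the left integrand by
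$(6-n)|\nabla^\Sigma\phi|^2+\frac n8\phi^2|\nabla^\Sigma w|^2$. On the
right we use
\begin{equation}\label{eq:gauss}
 |B|^2+\Ric(\nu,\nu)+\lambda\geq\tfrac{6-n}4H^2-\tfrac{n-1}4|A|^2 .
\end{equation}
To prove \eqref{eq:gauss}, start from the traced Gauss equation
\[
 |B|^2+\Ric(\nu,\nu)+\tfrac12\Scal_\Sigma=\tfrac12(H^2+|B|^2-|A|^2).
\]
If $n=3$, then $\frac12\Scal_\Sigma=\lambda$ and $|B|^2\geq\frac12H^2$.
If $n=4$, then $\frac12\Scal_\Sigma-\lambda$ is the sectional curvature
of $\Sigma$ on some orthonormal pair $e_1,e_2$. It is at most
$A_{11}A_{22}+B_{11}B_{22}\leq\frac14|A|^2+\frac12|B|^2$, because
$\operatorname{tr}A=0$ implies $(A_{11}+A_{22})^2\leq|A|^2$.

Insert \eqref{eq:weight}, \eqref{eq:barrier}, and \eqref{eq:gauss} into
\eqref{eq:second}. The terms in $|A|^2$ may be dropped, since
$\frac43\delta\geq\frac{n-1}4$. Writing $p=p^\Sigma+p_\nu\nu$ and using
$h=H+w_\nu$, we obtain
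\begin{equation}\label{eq:positive}
 \int_\Sigma(6-n)|\nabla^\Sigma\phi|^2+\lambda\phi^2\geq
 \int_\Sigma\Bigl(q+\tfrac{2n}3(r^{-2}-|p|^2)
 -\varepsilon(h^2+r^{-2})\Bigr)\phi^2,
\end{equation}
where
\begin{align*}
 q=\tfrac34\bigl(w_\nu+\tfrac23H\bigr)^2
 &+\Bigl[\tfrac{14-3n}{12}H^2-Hp_\nu+\tfrac{2n-3}3p_\nu^2\Bigr]\\
 &+\Bigl[\tfrac{6-n}8|\nabla^\Sigma w|^2+\ip{\nabla^\Sigma w}{p^\Sigma}
   +\tfrac{2n-3}3|p^\Sigma|^2\Bigr].
\end{align*}
In the two brackets, the products of the diagonal coefficients are
$\frac5{12},\frac38$ when $n=3$ and $\frac5{18},\frac5{12}$ when $n=4$.
All four exceed $\frac14$, so $q$ is a positive definite quadratic form
in $(H,\nabla w,p)$. Choose $\varepsilon$ so that
$q\geq2\varepsilon((H+w_\nu)^2+|p|^2)$. As $|p|\leq1/r$, the right side
of \eqref{eq:positive} is then at least
$\varepsilon\int_\Sigma r^{-2}\phi^2$. This proves the claim, and
Lemma~\ref{lem:bishop} gives $\Vol(\Sigma)\leq CR^{n-1}$.

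Let $\Omega$ consist of the component of $E$ containing
$\{\rho\leq R\}$, together with the compact components of its
complement. Then $\partial\Omega\subset\partial E$, and
Lemma~\ref{lem:count} bounds the number of components of
$\partial\Omega$ independently of $R$. By the divergence theorem,
\[
 n\Vol\{\rho\leq R\}\leq\int_\Omega\diver X^T
 \leq\Lambda R\Vol(\partial\Omega)\leq CR^n .
\]
This holds for almost every large $R$, and hence for all $R\geq1$ with
a larger constant.
\end{proof}

\begin{lemma}\label{lem:proper}
The immersion is proper, $\Vol\{r<R\}\leq CR^n$ for $R\geq1$, and
$\int_M\psi^2r^{-n-2}<\infty$.
\end{lemma}

\begin{proof}
Put $\mathcal E=\rho^{-n}(1-|X^T|/\rho)\geq0$. Almost everywhere,
$\diver(\rho^{-n}X^T)\geq n\mathcal E$. Integrating against
$\min\{1,(2-\rho/R)_+\}$ gives
$n\int_{\{\rho\leq R\}}\mathcal E\leq R^{-n}\Vol\{\rho\leq2R\}\leq C$.
Thus $\mathcal E$ is integrable.

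Suppose that $r(x)\leq\rho(x)/2$. Then $r/\rho\leq5/7$ on
$B_{\rho(x)/8}(x)$, so by \eqref{eq:sobolev} the integral of
$\mathcal E$ over this ball is at least a constant $c(n)>0$. This is
impossible when $\rho(x)$ is large. Hence $\rho\leq2r$ outside a
compact set, which gives the first two assertions. The third follows
from $\psi^2\leq\rho^2-|X^T|^2\leq2\rho^{n+2}\mathcal E$.
\end{proof}

\section{Curvature decay and total curvature}

In this section we write
\[
 \alpha=\frac{n-2}n<\delta,\qquad f=|A|^\alpha,
\]
and, on $\{f>0\}$,
\[
 F=\Delta f+\alpha|A|^2f,\qquad \theta=\frac{|Ap|}{|A|}\leq\frac1r .
\]
The function $\theta$ vanishes on a cone with vertex at the origin. We
obtain the next lemma from the usual projection proof of refined Kato
inequalities (compare \cite{CGH}) by leaving one vector free.

\begin{lemma}\label{lem:simons}
On $\{f>0\}$ we have $F\geq0$ and
\begin{equation}\label{eq:simons}
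 F\geq-\frac{2(n-1)}n\ip p{\nabla f}-\frac{3\alpha}4\frac f{r^2}
 -\theta\Bigl(2|\nabla f|+\frac fr\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\hat A=A/|A|$, $z=\nabla\log|A|$, and $\ell=\frac{n+2}{3n}$.
Simons' identity $\frac12\Delta|A|^2=|\nabla A|^2-|A|^4$ \cite{Simons}
can be written as
\[
 \frac F{\alpha f}=\frac{|\nabla A|^2}{|A|^2}-3\ell|z|^2 .
\]
For a tangent vector $y$, the symmetric tensor
$y_i\hat A_{jk}+y_j\hat A_{ki}+y_k\hat A_{ij}$ has squared norm
$3|y|^2+6|\hat Ay|^2$ and trace $2\hat Ay$. Its trace-free part $P$
therefore satisfies
\[
 |P|^2=3|y|^2+\Bigl(6-\frac{12}{n+2}\Bigr)|\hat Ay|^2
 =3|y|^2+\frac2\ell|\hat Ay|^2 .
\]
The tensor $\nabla A$ is symmetric and trace-free, so
$\ip{\nabla A}P=3|A|\ip yz$. Expanding $|\nabla A-|A|P|^2\geq0$ gives
\[
 \frac{|\nabla A|^2}{|A|^2}\geq6\ip yz-3|y|^2-\frac2\ell|\hat Ay|^2 .
\]
Substitute $y=\ell z+Y$ and use $|\hat Az|^2\leq\frac{n-1}n|z|^2$. The
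terms quadratic in $z$ add up to at least $3\ell|z|^2$, and we are left
with
\[
 \frac F{\alpha f}\geq\frac{4(n-1)}n\ip Yz-3|Y|^2
 -4|\hat AY|\,|z|-\frac2\ell|\hat AY|^2 .
\]
The two assertions are the cases $Y=0$ and $Y=-p/2$, since
$\alpha fz=\nabla f$ and $\alpha\leq2\ell$.
\end{proof}

\begin{proposition}\label{prop:decay}
Outside a compact set, $|A|\leq Cr^{-2}$.
\end{proposition}

\begin{proof}
We show that $r|A|$ tends to zero, first in an integral sense and then
uniformly. The maximum principle will improve this to the stated rate.
Until the last paragraph, all quantities refer to the rescaled
immersion $X/R$, and limits are taken as $R\to\infty$.

Fix $L>0$ and let $D=\{|\log r|<L\}$. By Lemma~\ref{lem:proper}, this
annulus is relatively compact, lies in $M\setminus K$ for large $R$,
and has bounded volume, while $\int_D\psi^2\to0$. Let $\eta$ be a fixed
cutoff function of $r$, supported in a larger annulus and equal to one
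on $D$. Stability applied to $\eta$ bounds $\int_D|A|^2$, and hence
$\int_Df^2$, for every $L$. Since $F\geq0$, Lemma~\ref{lem:cacc} and
stability applied to $\eta f$ then give
\begin{equation}\label{eq:bounds}
 \int_Df^2+|\nabla f|^2+|A|^{2+2\alpha}\leq C_L .
\end{equation}
The support function satisfies $\Delta\psi=-|A|^2\psi$ and
$|\nabla\psi|=r^2|Ap|$. As $|\psi|\leq r$, it tends to zero on annuli
in every $L^s$ with $s<\infty$. Thus, by \eqref{eq:bounds} and
H\"older's inequality,
\[
 \int\eta^2|\nabla\psi|^2\leq\int\bigl(2\eta^2|A|^2+4|\nabla\eta|^2\bigr)\psi^2
 \longrightarrow0 .
\]
Because $\theta f=\theta^{1-\alpha}|Ap|^\alpha\leq
r^{-1-\alpha}|\nabla\psi|^\alpha$, it follows that
\begin{equation}\label{eq:error}
 \int_D\theta^2f^2\longrightarrow0 .
\end{equation}

Now put $\beta=\frac{n-2}2-\alpha$ and consider the scale-invariant
measure
\[
 d\mathfrak m=f^2r^{-2\beta-2}\,d\!\Vol=(r|A|)^{2\alpha}r^{-n}\,d\!\Vol .
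\]
For $L\geq2$, let $\phi$ equal one on $[-L,L]$, vanish outside
$[-2L,2L]$, and be linear in between. Take
$\eta=r^{-\beta}\phi(\log r)$. Since
$\diver(r^{-2\beta}p)\geq2\alpha r^{-2\beta-2}$, we have
\[
 -\int\ip p{\nabla f}f\eta^2=\frac12\int f^2\diver(\eta^2p)
 \geq\int\bigl(\alpha\phi^2-|\phi\phi'|\bigr)\dm .
\]
On the other hand, Lemma~\ref{lem:cacc} with $a=\alpha$ and $b=0$ gives
\[
 \int Ff\eta^2\leq\int f^2|\nabla\eta|^2\leq\int(\phi'-\beta\phi)^2\dm .
\]
Insert \eqref{eq:simons} on the left. The term containing $\theta$
tends to zero by \eqref{eq:bounds} and \eqref{eq:error}. Therefore
\[
 \Bigl[\alpha\Bigl(\frac{2(n-1)}n-\frac34\Bigr)-\beta^2\Bigr]\int\phi^2\dm
 \leq C\int\bigl(|\phi\phi'|+\phi'^2\bigr)\dm+o(1).
\]
The coefficient on the left is $\frac16$ for $n=3$ and $\frac18$ for
$n=4$. By Young's inequality,
$\int\phi^2\dm\leq C\int\phi'^2\dm+o(1)$ with $C=C(n)$. By
\eqref{eq:bounds} for $L=1$ and scale invariance, every annulus
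$\{|\log r-s|<1\}$ has $\mathfrak m$-measure at most a fixed constant
once $R$ is large. Hence $\limsup\int\phi'^2\dm\leq C/L$. As $L$ is
arbitrary, we conclude that
\begin{equation}\label{eq:small}
 \int_{\{|\log r|<2\}}f^2\longrightarrow0 .
\end{equation}

We pass to a uniform bound by De Giorgi iteration. Fix $k\in(0,1)$ and
$a\in(\alpha,\delta)$. For $j\geq0$ set
\[
 k_j=(1-2^{-j})k,\quad f_j=(f-k_j)_+,\quad
 D_j=\{|\log r|<1+2^{-j}\},\quad I_j=\int_{D_j}f_j^2 .
\]
On $\{f_j>0\}$, the inequality $F\geq0$ gives
\[
 \Delta f_j+a|A|^2f_j\geq f^{2/\alpha}\bigl((a-\alpha)f-ak_j\bigr)\geq-Ck,
\]
since $f\leq a/(a-\alpha)$ wherever the middle expression is negative.
Let $\eta_j$ be a cutoff supported in $D_j$ and equal to one on
$D_{j+1}$, with $|\nabla\eta_j|\leq C2^j$. On $\{f_{j+1}>0\}$ we have
$k\leq2^{j+1}f_j$. Using this and Lemma~\ref{lem:cacc}, we get
\[
 \int|\nabla(\eta_jf_{j+1})|^2\leq C4^jI_j,\qquad
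 \Vol\bigl(D_j\cap\{f_{j+1}>0\}\bigr)\leq4^{j+1}k^{-2}I_j .
\]
H\"older's inequality and \eqref{eq:sobolev} now give
$I_{j+1}\leq C_k16^jI_j^{1+2/n}$, with $C_k$ independent of $R$. By
\eqref{eq:small}, $I_0$ is so small for large $R$ that this recursion
forces $I_j\to0$ as $j\to\infty$. Then $f\leq k$ on $\{|\log r|<1\}$.
Since $k$ was arbitrary, the original immersion satisfies $r|A|\to0$
at infinity.

We return to the original scale. For $0<s<n-2$ we have
$\Delta r^{-s}\leq-s(n-2-s)r^{-s-2}$. As $r|A|\to0$, there is $R_0$
such that all the functions
\[
 v=C_0r^{-2\alpha}+\sigma r^{-\alpha}\qquad(C_0,\sigma>0)
\]
satisfy $\Delta v+\alpha|A|^2v<0$ on $\{r\geq R_0\}$. Choose $C_0$ so
that $f\leq C_0r^{-2\alpha}$ on the compact set $\{r=R_0\}$. The ratio
$f/v$ tends to zero at infinity, and it has no positive local maximum
in $\{r>R_0\}$ because $F\geq0$. Hence $f\leq v$ there. Letting
$\sigma\downarrow0$ gives $|A|^\alpha\leq C_0r^{-2\alpha}$.
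\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume i). Take a maximal family of test functions with pairwise
disjoint supports on each of which $Q_\delta$ is negative. It has at
most $\ind_\delta(M)$ members, and \eqref{eq:standing} holds with $K$
the union of their supports. Lemma~\ref{lem:proper} gives properness
and the volume bound, and Proposition~\ref{prop:decay} gives
$|X|\,|A|\to0$. Together they give
$\int_{\{R\leq r<2R\}}|A|^n\leq CR^{-n}$ for large $R$, and summing
over dyadic $R$ proves iii). The value $\delta=1$ is admissible, so
ii) also implies iii).

Now assume iii), and let $\tau>0$. Choose a compact smooth domain $K'$
such that $\tau S_n\|A\|_{L^n(M\setminus K')}^2\leq\frac12$. H\"older's
inequality and \eqref{eq:sobolev} give
\[
 Q_\tau(\phi)\geq\frac12\int_M|\nabla\phi|^2-C\int_{K'}\phi^2
 \qquad(\phi\in\Cc(M)).
\]
Thus $\int_M|\nabla\phi|^2\leq2C\int_{K'}\phi^2$ on any subspace where
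$Q_\tau$ is negative definite. Restriction to $K'$ is injective on such
a subspace, so its dimension is at most the number of Neumann
eigenvalues of $K'$ in $[0,2C]$, counted with multiplicity. Hence
$\ind_\tau(M)<\infty$ for every $\tau>0$, which includes i) and ii).
\end{proof}

\end{document}
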